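# Fractional integration of variable order: small deviations of multifractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H:[0,1]\to(0,1)$ have a Lipschitz derivative. Let $X$ be the Riemann–Liouville integral of white noise of variable order $H(t)+1/2$, or the associated multifractional Brownian motion. We prove that
$$
-\ln\mathbb P\Big(\sup_{0\le t\le1}|X(t)|\le\varepsilon\Big)=\int_0^1\kappa(H(t))\,\varepsilon^{-1/H(t)}\,dt+O(|\ln\varepsilon|^5),
$$
where $\kappa(H)$ is the small deviation constant for the constant index $H$. Consequently, the small deviation probabilities determine the whole distribution of $H$, and up to the remainder they depend on nothing else. The integral remains the correct first order asymptotics under a vanishing log-Hölder condition. We also answer a question of Lifshits and Linde about the operator linking the two processes.

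**2020 AMS Mathematics Subject Classification:** Primary: 60G15, 60G22. Secondary: 26A33, 47B06.

**Key words and phrases:** Integration of variable order, multifractional Brownian motion, small deviations, entropy numbers.

## 1. Introduction

Multifractional Brownian motion [PL, BJR] arises from fractional Brownian motion when the Hurst index is allowed to depend on time. The operator behind it is the Riemann–Liouville operator $R^{\alpha(\cdot)}$ of variable order. Lifshits and Linde [LL2] studied its entropy numbers with the associated processes in mind. By [KL, LiL2], such numbers govern the order of the logarithmic small deviation probabilities. In [LL2] the order of the entropy numbers was found for some model functions $\alpha(\cdot)$, while the passage to multifractional Brownian motion was left open. Our aim is to treat the small deviation problem itself, in the uniform norm, with the sharp constant and a very small remainder.

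Let $W$ be a two-sided Brownian motion. For $1/2<a<3/2$ take continuous versions of the fields
$$
\mathcal R_x(t,a)=\frac1{\Gamma(a)}\int_x^t(t-s)^{a-1}\,dW(s),\qquad
\mathcal V(t,a)=\frac1{\Gamma(a)}\int_{-\infty}^0\big[(t-s)^{a-1}-(-s)^{a-1}\big]\,dW(s).
$$
Given a measurable function $H:[0,1]\to[H_-,H_+]\subset(0,1)$, put $\alpha=H+1/2$ and
$$
X(t)=\mathcal R_0(t,\alpha(t)),\qquad B(t)=X(t)+\mathcal V(t,\alpha(t)).
$$
The process $X$ is generated by $R^{\alpha(\cdot)}$. The process $B$ is multifractional Brownian motion in its moving average form. It is generated by $R^{\alpha(\cdot)}+V^{\alpha(\cdot)}$, where $V^{\alpha(\cdot)}:L_2(\mathbb R)\to L_\infty[0,1]$ has the same kernel as $\mathcal V(t,\alpha(t))$.

For constant $H$ the limit
$$
\kappa(H)=-\lim_{\varepsilon\to0}\varepsilon^{1/H}\ln\mathbb P\Big(\sup_{0\le t\le1}|X(t)|\le\varepsilon\Big)\in(0,\infty)
$$
exists [LiL1, Sh], and $\kappa(1/2)=\pi^2/8$. Weighted norms were treated in [LL1]. For variable $H$, the closest work is that of Karol and Nazarov [KN]. They obtained the leading logarithmic term in the $L_2$-norm for two related processes, under assumptions on $H$ near its minimum. Their method is spectral and does not apply to the uniform norm. There, the local Chung law [BDG] and the general estimates up to constant factors of [Mo] are available, but we know of no sharp asymptotics.

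We allow a variable boundary $g:[0,1]\to(0,\infty)$, which also covers the usual normalizations of $B$. Set
$$
\varphi(\varepsilon)=-\ln\mathbb P\big(|X(t)|\le\varepsilon g(t),\ 0\le t\le1\big),
$$
$$
w(t)=\kappa(H(t))\,(\varepsilon g(t))^{-1/H(t)},\qquad \Omega(\varepsilon)=\int_0^1w(t)\,dt .
$$

**Theorem 1.1.** *Suppose that $H'$ and $g$ are Lipschitz. Then*
$$
|\varphi(\varepsilon)-\Omega(\varepsilon)|\le C\,|\ln\varepsilon|^5,\qquad 0<\varepsilon\le1/2 .
$$
*The same holds with $B$ in place of $X$. The constant depends only on $H_\pm$, on bounds for $g$ and $1/g$, and on the two Lipschitz constants.*

The leading term of $\Omega$ depends only on the behavior of $H$ near its minimum. But every subinterval contributes at least $c\varepsilon^{-1}$ to $\Omega$, far more than the remainder. Thus the theorem sees all values of $H$.

**Corollary 1.2.** *Let $H_1,H_2$ have Lipschitz derivatives, let $g=1$, and let $\varphi_1,\varphi_2$ be the corresponding functions for $X$ or $B$. If $H_1$ and $H_2$ have the same distribution under Lebesgue measure, then $\varphi_1-\varphi_2=O(|\ln\varepsilon|^5)$. Otherwise $\limsup_{\varepsilon\to0}\varepsilon|\varphi_1(\varepsilon)-\varphi_2(\varepsilon)|=\infty$.*

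For the leading term much less regularity is needed.

**Theorem 1.3.** *Let $\omega$ be a common modulus of continuity of $H$ and $g$. The following holds for both $X$ and $B$.*

1. *If $\omega(\tau)|\ln\tau|\to0$ as $\tau\to0$, then $\varphi(\varepsilon)\sim\Omega(\varepsilon)$.*
2. *If $\omega(\tau)\le C\tau^\gamma$ with $\gamma>0$, and $H_0=\min H$, then $\varphi(\varepsilon)=\Omega(\varepsilon)+O\big(\varepsilon^{-1/((1+\gamma)H_0)}|\ln\varepsilon|^4\big)$.*

Theorem 1.3 follows by cutting $[0,1]$ into short pieces and freezing $H$ on each of them. Every cut causes an error, so even for smooth $H$ this argument leaves about the square root of the main term.

For Theorem 1.1 we make only $O(|\ln\varepsilon|)$ cuts. Inside the pieces we study, at every dyadic scale, the interaction between two intervals separated by a third one. The main point is that this interaction changes very little when $H$ is frozen, however long the intervals are compared with the natural scale $\varepsilon^{1/H}$. To show this we damp the kernel exponentially, which destroys the interaction. The cost of the damping is essentially a quadratic functional of the driving Brownian motion, and it is small because the conditioning confines this Brownian motion as well.

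The paper is organized as follows. Section 2 estimates the cost of one cut and solves the second problem in the final remarks of [LL2]. In Section 3 we discretize the operator and prove Theorem 1.3. Section 4 treats damped operators and Section 5 the conditioned noise. Theorem 1.1 is proved in Section 6. Section 7 contains the proof of Corollary 1.2 and some examples.

## 2. Basic properties of the processes

### 2.1. Notation and tools

Throughout, $\ell=|\ln\varepsilon|$ and $\mathcal A=[H_-+\frac12,H_++\frac12]$. The letters $c,C$ denote positive constants depending only on the data of the theorem under consideration. For a centered Gaussian process $U$ we write $\|U\|$ for its uniform norm and $\varphi_U(r)=-\ln\mathbb P(\|U\|\le r)$. We use four known facts.

**(A)** Symmetric convex sets are positively correlated under a centered Gaussian measure [Ro]. In particular, for jointly Gaussian $U,U'$,
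$$
\varphi_U(r+r')\le\varphi_{U'}(r)+\varphi_{U-U'}(r').
$$
This use of correlation inequalities goes back to [Li].

**(B)** By log-concavity, $\varphi_U$ is convex. Since it is also non-negative and non-increasing, it is Lipschitz on $[r/2,\infty)$ with constant $4\varphi_U(r/4)/r$.

**(C)** Let a probability measure on $\mathbb R^d$ have an even density $e^{-\Phi}$, where $\Phi=+\infty$ is allowed. Let $f$ be a linear form such that $\Phi-f^2/(2\sigma^2)$ is convex. Then
$$
\mathbb Ef^2\le\sigma^2,\qquad \mathbb E\exp(f^2/4\sigma^2)\le\sqrt2 .
$$
Indeed, by Prékopa's theorem on marginals [Pr], the law of $f$ has an even log-concave density with respect to $N(0,\sigma^2)$. Such a density is non-increasing in $|f|$.

**(D)** Suppose that $U$ vanishes at some point and that, for all $r>0$, its index set can be covered by $1+Mr^{-\gamma}$ balls of radius $r$ in the canonical metric. Then $\varphi_U(r)\le C_\gamma(1+Mr^{-\gamma})$, with $C_\gamma$ locally bounded in $\gamma>0$. This is Talagrand's estimate; see [Le, p. 257].

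In this section $H$ and $g$ are merely measurable functions on $[-1,1]$, with $H_-\le H\le H_+$ and $c\le g\le C$. For an interval $I=(x,y]$ of length at most one, put
$$
U_I(t)=\mathcal R_x(t,\alpha(t))/g(t),\quad t\in I,\qquad \varphi_I=\varphi_{U_I}.
$$
Thus $\varphi=\varphi_{(0,1]}$. We also fix the notation $\delta=\varepsilon^{2+1/H_-}$.

**Proposition 2.1.** *For $0<\varepsilon\le1/2$ we have*
$$
\varphi_I(\varepsilon)\le C\varepsilon^{-1-1/H_-},\qquad|\varphi_I(\varepsilon\pm\delta)-\varphi_I(\varepsilon)|\le C. \tag{2.1}
$$
*If $U'$ is centered and jointly Gaussian with $U_I$, then*
$$
|\varphi_{U'}(\varepsilon)-\varphi_I(\varepsilon)|\le C+\varphi_{U_I-U'}(\delta). \tag{2.2}
$$

**Proof:** On $[x,x+1]\times\mathcal A$ the canonical metric of $\mathcal R_x$ is at most $C(|t-t'|^{H_-}+|a-a'|)$. So (D) gives the first estimate, and then (B) gives the second. Applying (A) in both directions yields (2.2). $\square$

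### 2.2. The operator $V^{\alpha(\cdot)}$ and the cost of a cut

For constant order, the fast decay of $e_n(V^\alpha)$ is due to Belinsky and Linde [BL]. In [LL2] it was asked whether, for variable order, $e_n(V^{\alpha(\cdot)})$ tends to zero faster than $e_n(R^{\alpha(\cdot)})$. The latter numbers have a polynomial lower bound [LL2, Section 7.2], so the next result gives a positive answer.

**Proposition 2.2.**

1. *For every measurable $\alpha:[0,1]\to\mathcal A$, the approximation and entropy numbers satisfy*
$$
a_n(V^{\alpha(\cdot)})\le Ce^{-cn^{1/3}},\qquad e_n(V^{\alpha(\cdot)})\le Ce^{-cn^{1/4}}.
$$
2. *Let $U$ be the field $\mathcal V$, or the field $\mathcal R_{-x}-\mathcal R_0$ with $0<x\le1$, indexed by $[0,1]\times\mathcal A$. Then $\varphi_U(r)\le C|\ln r|^4$ for $0<r\le1/2$.*

**Proof:** Let $v(t,a)\in L_2(-\infty,0)$ be the kernel of $\mathcal V(t,a)$. It is holomorphic for $\operatorname{Re}t>0$ and $1/2<\operatorname{Re}a<3/2$. By scaling,
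$$
\|v(2^{-j}t,a)\|_2=2^{-j(\operatorname{Re}a-1/2)}\|v(t,a)\|_2 .
$$
For each $j\ge0$, expand $v(2^{-j}t,a)$ on $[1/2,1]\times\mathcal A$ in products of Chebyshev polynomials. Cauchy's estimate on a fixed product of ellipses gives
$$
v(t,a)=\sum_{j,k,l\ge0}p_{jkl}(t,a)\,v_{jkl},\qquad |p_{jkl}|\le1,\quad\|v_{jkl}\|_2\le Ce^{-c(j+k+l)}, \tag{2.3}
$$
where $p_{jkl}$ vanishes unless $2^{-j-1}<t\le2^{-j}$.

Put $a=\alpha(t)$ and keep the terms with $j+k+l\le M$. This approximates $V^{\alpha(\cdot)}$ within $Ce^{-cM/2}$ by an operator of rank $O(M^3)$. The volume bound $e_n\le C2^{-n/d}$ for uniformly bounded operators of rank $d$ completes the proof of the first part.

The kernel of $\mathcal R_{-x}-\mathcal R_0$ is the restriction of $v(t,a)+(-s)^{a-1}/\Gamma(a)$ to $(-x,0)$. The added term does not depend on $t$ and is holomorphic in $a$, so this kernel also has an expansion of the form (2.3).

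In both cases, $\|U\|\le r$ as soon as
$$
\Big|\int v_{jkl}\,dW\Big|\le c'r\,e^{-c(j+k+l)/2}\quad\text{for all }j,k,l.
$$
There are $O(|\ln r|^3)$ conditions with $j+k+l\le C|\ln r|$, and each has probability at least $cr$. If $C$ is large, the probabilities of the remaining conditions have product at least $c$. Now apply (A). $\square$

**Corollary 2.3.** *If $I,I'$ are adjacent and $|I\cup I'|\le1$, then*
$$
|\varphi_{I\cup I'}(\varepsilon)-\varphi_I(\varepsilon)-\varphi_{I'}(\varepsilon)|\le C\ell^4. \tag{2.4}
$$
*Replacing $X$ by $B$ changes $\varphi(\varepsilon)$ by at most $C\ell^4$.*

**Proof:** Compare $U_{I\cup I'}$ with the process equal to $U_I$ on $I$ and to $U_{I'}$ on $I'$. Its two parts are independent, so (2.2) and Proposition 2.2 give (2.4). The second assertion follows by comparing $X/g$ with $B/g$. $\square$

From now on it therefore suffices to consider $X$.

**Corollary 2.4.** *The function $\kappa$ is continuous and positive. If $H$ and $g$ are constant, then*
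$$
\varphi_I(\varepsilon)=|I|\,\kappa(H)(\varepsilon g)^{-1/H}+O(\ell^4), \tag{2.5}
$$
*uniformly in $H\in[H_-,H_+]$.*

**Proof:** Let $f_H(T)=-\ln\mathbb P(\sup_{0\le t\le T}|\mathcal R_0(t,H+\frac12)|\le1)$. By self-similarity, $\varphi_I(\varepsilon)=f_H(|I|(\varepsilon g)^{-1/H})$. Hence (2.4), and (2.1) for bounded $T$, give
$$
|f_H(2T)-2f_H(T)|\le C\ln^4(2+T).
$$
Summing along $T,2T,4T,\dots$ with weights $2^{-j-1}$, we obtain $|f_H(T)-\kappa(H)T|\le C\ln^4(2+T)$. This proves (2.5).

For fixed $T$, the value $f_H(T)$ is continuous in $H$, because the field is continuous and the supremum has a continuous distribution function by (B). So $\kappa$ is a uniform limit of continuous functions. Its positivity was recalled in the introduction. $\square$

In particular, $\varphi$ and $\Omega$ are bounded when $\varepsilon$ is bounded away from zero. We may thus assume below that $\varepsilon$ is sufficiently small.

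## 3. Discretization and freezing of the order

### 3.1. The discrete operator

Let $N$ be the smallest power of two with $N\ge\varepsilon^{-8/H_-^2}$. Then $c\ell\le\ln N\le C\ell$ and $N^{-H_-/2}\le\varepsilon\delta$. Define $k_a(j)$ by $(1-\zeta)^{-a}=\sum_{j\ge0}k_a(j)\zeta^j$. For integers $s$ and $x<t$, put
$$
\xi_s=\sqrt N\Big(W\big(\tfrac sN\big)-W\big(\tfrac{s-1}N\big)\Big),\qquad
Y_x(t,a)=N^{1/2-a}\sum_{x<s\le t}k_a(t-s)\,\xi_s .
$$

**Proposition 3.1.** *We have*
$$
\mathbb E\sup\big|\mathcal R_{x/N}(u,a')-Y_x(\lceil Nu\rceil,a)\big|\le C\varepsilon\delta,
$$
*where the supremum is over $0<u-x/N\le1$ and $a,a'\in\mathcal A$ with $|a-a'|\le C/N$.*

**Proof:** For $Nu\in\mathbb Z$ and $a'=a$, the variance of the difference is at most
$$
N^{1-2a}\sum_{j\ge0}\int_0^1\Big(k_a(j)-\frac{(j+\theta)^{a-1}}{\Gamma(a)}\Big)^2d\theta\le CN^{-2H_-},
$$
since $k_a(j)=j^{a-1}/\Gamma(a)+O(j^{a-2})$. The bound on the canonical metric of $\mathcal R_{x/N}$ extends this to all $u,a,a'$ considered. For $r\le1$, the covering numbers of the difference field are at most $(CN/r)^C$. Dudley's entropy integral now gives the bound $CN^{-H_-}\sqrt{\ln N}\le CN^{-H_-/2}$. $\square$

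Let $I$ be a set of at most $N$ consecutive integers. On $\mathbb R^I$ we write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the corresponding operator norm. Let $S$ be the shift $(Sx)_t=x_{t-1}$, with value zero at the first point of $I$. For a damping parameter $\lambda\ge0$ put $\rho=e^{-\lambda}$ and
$$
J_\lambda=(1-\rho S)^{-1},\qquad\Lambda_\lambda=\sum_{j\ge1}\frac{\rho^jS^j}{j},\qquad J_\lambda^\zeta=\exp(\zeta\Lambda_\lambda),\quad\zeta\in\mathbb C .
$$
Since $S^N=0$, the matrix $\Lambda_\lambda$ has norm at most $C\ell$ for both the Euclidean and the maximum norm.

For a sequence $(\alpha_t)$ in $\mathcal A$, the damped operator of variable order is the lower triangular matrix
$$
K_\lambda(t,s)=\rho^{t-s}k_{\alpha_t}(t-s),\qquad s\le t,\quad s,t\in I.
$$
Its $t$-th row is the $t$-th row of $J_\lambda^{\alpha_t}$. Hence, for $a\in\mathcal A$ and $\beta=\operatorname{diag}(\alpha_t-a)$,
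$$
K_\lambda=\sum_{j\ge0}\frac{\beta^j\Lambda_\lambda^j}{j!}\,J_\lambda^a. \tag{3.1}
$$
In particular, if $\ell\|\beta\|\le1$, then
$$
\|K_\lambda x-J^a_\lambda x\|_\infty\le C\ell\,\|\beta\|\,\|J_\lambda^ax\|_\infty,\qquad x\in\mathbb R^I. \tag{3.2}
$$

### 3.2. Proof of Theorem 1.3

Let $1/N\le\tau\le1$, and suppose that $\eta=\ell\,\omega(\tau)$ is small. Split $(0,1]$ into equal dyadic intervals of length in $(\tau/2,\tau]$. Fix one of them, $I=(x/N,y/N]$, and a point $u\in I$. Put $U^u(t)=\mathcal R_{x/N}(t,\alpha(u))/g(u)$ for $t\in I$.

If $|a-\alpha(u)|\le\omega(\tau)$, then $N^{\alpha(u)-a}=1+O(\eta)$. So (3.2) gives
$$
\max_{x<t\le y}|Y_x(t,a)-Y_x(t,\alpha(u))|\le C\eta\max_{x<t\le y}|Y_x(t,\alpha(u))| .
$$
The event that the supremum in Proposition 3.1 is at most $c\delta$ is symmetric and convex, and it has probability at least $1/2$. On this event $\|U_I-U^u\|\le C\eta\|U^u\|+\delta$. Hence (A) and (2.1) yield
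$$
\varphi_{U^u}(e^{C\eta}\varepsilon)-C\le\varphi_I(\varepsilon)\le\varphi_{U^u}(e^{-C\eta}\varepsilon)+C .
$$
By (2.5), $\varphi_I(\varepsilon)=(1+O(\eta))|I|w(u)+O(\ell^4)$. We average over $u\in I$ and sum over $I$ using (2.4). This gives
$$
|\varphi(\varepsilon)-\Omega(\varepsilon)|\le C\ell\,\omega(\tau)\,\Omega(\varepsilon)+C\ell^4/\tau .
$$
Note that $c\varepsilon^{-1}\le\Omega(\varepsilon)\le C\varepsilon^{-1/H_0}$. The choice $\tau=\sqrt\varepsilon$ proves the first assertion, and $\tau=\varepsilon^{1/((1+\gamma)H_0)}$ proves the second. $\square$

### 3.3. Local estimates

From here to the end of Section 6 we assume the hypotheses of Theorem 1.1. We extend $H$ and $g$ to $[-1,1]$ so that these hypotheses still hold, possibly with worse constants. For integers $-N<t\le N$ put
$$
\alpha_t=\alpha(t/N),\qquad b_t=\varepsilon\,g(t/N)\,N^{H(t/N)},\qquad m_t=b_t^{1/H(t/N)} .
$$
The number $m_t$ is the typical time the discrete process needs to move a distance $b_t$. For small $\varepsilon$ we have $b_t\le N$ and
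$$
\sqrt N\le m_t\le C\varepsilon N,\qquad \Big|\ln\frac{b_t}{b_s}\Big|+\Big|\ln\frac{m_t}{m_s}\Big|\le C\ell\,\frac{|t-s|}N . \tag{3.3}
$$

For a discrete interval $I\subset(-N,N]$ define
$$
\mathcal B_\lambda=\{x\in\mathbb R^I:\ |(K_\lambda x)_t|\le b_t\text{ for all }t\in I\},\qquad F_\lambda(I)=-\ln\mathbb P\big((\xi_t)_{t\in I}\in\mathcal B_\lambda\big).
$$
A superscript $z$ means that the data are *frozen* at $z$, that is, all $\alpha_t,b_t$ are replaced by $\alpha_z,b_z$. Thus $F^z_\lambda(I)$ depends on $I$ only through its cardinality $|I|$.

**Proposition 3.2.** *Let $I=(x,y]\cap\mathbb Z$ and $w_z=\int_{(z-1)/N}^{z/N}w(u)\,du$. Then*
$$
F_0(I)=\varphi_{(x/N,\,y/N]}(\varepsilon)+O(1),\qquad F_0^z(I)=|I|\,w_z+O(\ell^4).
$$

**Proof:** We have $F_0(I)=\varphi_{U'}(\varepsilon)$ for $U'(u)=Y_x(t,\alpha_t)/g(t/N)$, where $t=\lceil Nu\rceil$. Since $\alpha$ and $g$ are Lipschitz, Proposition 3.1 gives $\mathbb E\|U_{(x/N,y/N]}-U'\|\le C\varepsilon\delta$. Markov's inequality and (2.2) prove the first formula.

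For any $u\in((z-1)/N,z/N]$, the same argument compares the model frozen at $z$ with the continuous process having the constant data $H(u),g(u)$. By (2.5), $F^z_0(I)=|I|w(u)/N+O(\ell^4)$. It remains to average over $u$. $\square$

The next definition involves a small constant $c_0$ and a large constant $C_1\ge2$. They will be fixed in Section 4.

**Definition 3.1.** A pair of positive integers $(z,n)$ with $z\le N$ is *admissible* if
$$
C_1\ell\,m_z\le n\le c_0N/\ell .
$$
A discrete interval $I\subset(-N,N]$ is then called admissible if $I\subset[z-4n,z+4n]$ and $|I|\ge n$. We write
$$
a=\alpha_z,\quad b=b_z,\quad m=m_z,\quad\eta=n\ell/N,\quad\lambda_n=C_1\ell/n .
$$

Note that $b=m^{a-1/2}$ and $\lambda_n\le1/m$. Moreover, $1/m\le\eta\le c_0$ by (3.3). Until the end of Section 6.1 we fix an admissible pair.

**Proposition 3.3.** *If $c_0$ is small, the following holds for all admissible $I$ and all $\lambda\ge0$. The constants do not depend on $c_0$ or $C_1$.*

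1. *$e^{-C\eta}\mathcal B_\lambda^z\subset\mathcal B_\lambda\subset e^{C\eta}\mathcal B^z_\lambda$, where $e^{C\eta}\le2$.*
2. *The functions $\ln\mathbb P(\xi\in r\mathcal B_\lambda)$ and $\ln\mathbb P(\xi\in r\mathcal B^z_\lambda)$ are Lipschitz in $r\in[1/2,2]$ with constant $Cn/m$. In particular,*
$$
|F_\lambda(I)-F^z_\lambda(I)|\le C\eta\,n/m . \tag{3.4}
$$
3. *$K_\lambda=J_\lambda^a(1+L_\lambda)$ with $\|L_\lambda\|\le C\eta\le1/2$. Moreover, $\|K_\lambda^{-1}\beta K_\lambda\|\le Cn/N$.*

**Proof:** We drop the index $\lambda$. The first assertion follows from (3.2) and (3.3), because $\|\beta\|\le Cn/N$.

For the second, note that $|1-\rho e^{i\theta}|\ge c|\theta|$ on $[-\pi,\pi]$. By Parseval's identity, and by continuity if $\lambda=0$,
$$
\mathbb E\big((J^a\xi)_t-(J^a\xi)_s\big)^2\le C\int_{-\pi}^\pi\frac{|e^{i(t-s)\theta}-1|^2}{|\theta|^{2a}}\,d\theta\le C|t-s|^{2a-1}.
$$
This includes the point just to the left of $I$, where the process is set equal to zero. By (D), $-\ln\mathbb P(\xi\in\frac18\mathcal B^z)\le Cn/m$. Now use (B) and the first assertion.

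For the third, put $T=J^{-1}=1-\rho S$. Then
$$
J^{-2}\beta J^2=\beta+2[T,\beta]J+[T,[T,\beta]]J^2 .
$$
Each of the two commutators has a single non-zero diagonal. Up to powers of $\rho$, these consist of the first and second differences of $(\alpha_t)$, which are $O(1/N)$ and $O(1/N^2)$. Since $\|J\|\le|I|\le9n$, we get $\|J^{-2}\beta J^2\|\le Cn/N$.

Von Neumann's inequality $\|f(S)\|\le\sup_{|\zeta|<1}|f(\zeta)|$ gives $\|J^{iy}\|\le e^{\pi|y|/2}$ for real $y$. Apply the three lines theorem to $e^{\zeta^2}J^{-\zeta}\beta J^\zeta$ on the strip $0\le\operatorname{Re}\zeta\le2$. It shows that $M=J^{-a}\beta J^a$ satisfies $\|M\|\le Cn/N$. By (3.1),
$$
J^{-a}K=\sum_{j\ge0}\frac{M^j\Lambda^j}{j!}=1+L,\qquad\|L\|\le C\eta .
$$
Finally, $K^{-1}\beta K=(1+L)^{-1}M(1+L)$. $\square$

## 4. Decoupling properties of damped operators

Let $I_1,I_2,I_3$ be consecutive admissible intervals with $|I_2|=n$. We measure the interaction of $I_1$ and $I_3$ across $I_2$ by
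$$
\Delta_\lambda=F_\lambda(I_1\cup I_2\cup I_3)+F_\lambda(I_2)-F_\lambda(I_1\cup I_2)-F_\lambda(I_2\cup I_3). \tag{4.1}
$$
The aim of this section is to show that $\Delta_{\lambda_n}$ is negligible. We start with a covariance estimate. It combines the Helffer–Sjöstrand representation [HS] with the exponential weights of Combes and Thomas [CT].

**Proposition 4.1.** *Let $A$ be a symmetric positive definite matrix and $Z$ a positive diagonal matrix. Suppose that $\langle x,ZAZ^{-1}x\rangle\ge\tau|x|^2$ for all $x$, with $\tau>0$. Let $\nu$ have density proportional to $e^{-\langle x,Ax\rangle/2}$ on the box $Q=\prod_t[-b_t,b_t]$. Then for polynomials $f_1,f_2$,*
$$
|\operatorname{Cov}_\nu(f_1,f_2)|\le\tau^{-1}\,\sup_Q|Z\nabla f_1|\;\sup_Q|Z^{-1}\nabla f_2| .
$$

**Proof:** Choose smooth convex functions $V_t\ge0$ that vanish exactly on $[-b_t,b_t]$ and have bounded second and third derivatives. Put
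$$
\Phi(x)=\tfrac12\langle x,Ax\rangle+k\sum_tV_t(x_t),
$$
and let $\nu_k$ have density proportional to $e^{-\Phi}$. Let $x(\theta)$ be the stationary diffusion with drift $-\nabla\Phi$, driven by $\sqrt2$ times a standard Brownian motion. Its derivative $M(\theta)$ with respect to the initial point solves $M'=-\Phi''(x(\theta))M$ with $M(0)=1$.

The matrix $\Phi''-A$ is diagonal and non-negative, so it commutes with $Z$. The hypothesis therefore gives $\|ZM(\theta)Z^{-1}\|\le e^{-\tau\theta}$. The semigroup formula for the covariance reads
$$
\operatorname{Cov}_{\nu_k}(f_1,f_2)=\int_0^\infty\mathbb E\big\langle M(\theta)\nabla f_1(x(0)),\nabla f_2(x(\theta))\big\rangle\,d\theta .
$$
Its modulus is thus at most $\tau^{-1}\|Z\nabla f_1\|_{L_2(\nu_k)}\|Z^{-1}\nabla f_2\|_{L_2(\nu_k)}$. Let $k\to\infty$ and use dominated convergence. $\square$

**Proposition 4.2.** *If $c_0$ is sufficiently small and $C_1$ is sufficiently large, then*
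$$
|\Delta_{\lambda_n}|\le1/N,\qquad|\Delta^z_{\lambda_n}|\le1/N .
$$

**Proof:** The frozen model is a special case of the general one, so we consider only $\Delta_\lambda$ with $\lambda=\lambda_n$.

For an admissible $I$ let $D_\lambda=K_\lambda^{-1}$ and $A_I=D_\lambda^{\mathsf T}D_\lambda$. The matrix $D_\lambda$ is lower triangular with unit diagonal. Hence
$$
e^{-F_\lambda(I)}=(2\pi)^{-|I|/2}\int_Qe^{-\langle x,A_Ix\rangle/2}\,dx,\qquad Q=\prod_{t\in I}[-b_t,b_t]. \tag{4.2}
$$
By triangularity, the entries of $D_\lambda$ do not depend on $I$. Proposition 3.3 gives $\|D_0\|\le2\cdot2^a$, so
$$
|D_\lambda(t,s)|=e^{-\lambda(t-s)}|D_0(t,s)|\le Ce^{-\lambda(t-s)} . \tag{4.3}
$$

*Step 1: the hypothesis of Proposition 4.1.* Let $\mu=c_1\lambda$ with a small constant $c_1$, and let $Z=\operatorname{diag}(e^{\mu t})$. Conjugation by $Z$ only changes the damping, so
$$
ZA_IZ^{-1}=D_{\lambda+\mu}^{\mathsf T}D_{\lambda-\mu}.
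$$
Furthermore,
$$
D_{\lambda-\mu}D_{\lambda+\mu}^{-1}=(1+L_{\lambda-\mu})^{-1}\,J_{\lambda-\mu}^{-a}J_{\lambda+\mu}^{a}\,(1+L_{\lambda+\mu}).
$$
For $|\zeta|\le1$, the ratio $(1-e^{-\lambda+\mu}\zeta)/(1-e^{-\lambda-\mu}\zeta)$ differs from $1$ by at most $4c_1$. By von Neumann's inequality, the last displayed matrix is therefore within $C(c_0+c_1)$ of the identity. We fix $c_0$ and $c_1$ so that this is at most $1/2$. Since $\|K_{\lambda+\mu}\|\le CN^{3/2}$, it follows that
$$
\langle x,ZA_IZ^{-1}x\rangle\ge\tfrac12|D_{\lambda+\mu}x|^2\ge cN^{-3}|x|^2 . \tag{4.4}
$$

*Step 2: interpolation.* Let $I=I_1\cup I_2\cup I_3$, $p_1=\max I_1$ and $p_2=\max I_2=p_1+n$. For $0\le u,v\le1$ define
$$
A^{u,v}(s,t)=\sum_{r\in I,\ r\ge\max(s,t)}D_\lambda(r,s)D_\lambda(r,t)\,u^{\chi_1}v^{\chi_2},
$$
where $\chi_i=1$ if $\min(s,t)\le p_i<r$ and $\chi_i=0$ otherwise. At the corners of the square we obtain
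$$
A_I,\qquad A_{I_1}\oplus A_{I_2\cup I_3},\qquad A_{I_1\cup I_2}\oplus A_{I_3},\qquad A_{I_1}\oplus A_{I_2}\oplus A_{I_3}.
$$
Every $A^{u,v}$ is a convex combination of these four matrices. So it is positive definite and satisfies the outer inequality in (4.4).

Put $\Theta(u,v)=-\ln\int_Qe^{-\langle x,A^{u,v}x\rangle/2}dx$. By (4.2), $\Delta_\lambda=\int_0^1\!\int_0^1\partial_u\partial_v\Theta\,du\,dv$. With respect to the corresponding probability measure on $Q$,
$$
\partial_u\partial_v\Theta=\tfrac12\mathbb E\langle x,\partial_u\partial_vA^{u,v}x\rangle-\tfrac14\operatorname{Cov}(f_1,f_2),
$$
where $f_1=\langle x,\partial_uA^{u,v}x\rangle$ and $f_2=\langle x,\partial_vA^{u,v}x\rangle$.

By (4.3), the $(s,t)$ entries of $\partial_uA^{u,v}$, $\partial_vA^{u,v}$ and $\partial_u\partial_vA^{u,v}$ are bounded respectively by
$$
CNe^{-\lambda|t-p_1|},\qquad CNe^{-\lambda|t-p_2|},\qquad CNe^{-\lambda n}.
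$$
As $|x_t|\le N$ on $Q$, we get $|Z\nabla f_1|\le CN^4e^{\mu p_1}$ and $|Z^{-1}\nabla f_2|\le CN^4e^{-\mu p_2}$ there. Proposition 4.1 now yields
$$
|\Delta_\lambda|\le CN^{11}e^{-\mu n}=CN^{11}e^{-c_1C_1\ell}.
$$
We fix $C_1$ so large that this is at most $1/N$. $\square$

## 5. A bound for the conditioned noise

In this section $I$ is admissible, the data are frozen, and $0<\lambda\le1/m$. We write $J=J_\lambda$. The sequence $J\xi$ is a damped random walk, and its variance may be of order $n$. We show that conditioning on the strip reduces this variance to order $m$.

That hard walls act like a quadratic potential is a familiar principle. See [BEF] for random surfaces and [Kl] for log-concave measures on a cube. We need a version that is uniform in the mesh size and works for a non-local energy.

Split $I$ into consecutive blocks $I_k$ with $m\le|I_k|\le3m$. For $h\in\mathbb R^I$ put
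$$
q(h)=|h|^2+b^{-2}\sum_k\min_{t\in I_k}(J^ah)_t^2 .
$$

**Proposition 5.1.** *For all $h\in\mathbb R^I$ and $t\in I$ we have $(Jh)_t^2\le Cm\,q(h)$.*

**Proof:** Extend $h$ by zero, and regard $S$ and $J$ as convolution operators on $\mathbb Z$. All operators below are causal, so this does not change any value on $I$. Put $d=J^ah$. This sequence vanishes to the left of $I$, and we denote its Euclidean norm on $I$ by $|d|_I$.

Let $\sigma=1/(Mm)$, where $M$ is a large constant. Define
$$
P=\sigma\big(1-(1-\sigma)S\big)^{-1},\qquad\Pi=(1-P)^2 .
$$
For $|\theta|\le\pi$, the symbols satisfy
$$
|\widehat\Pi(\theta)|\le\frac{C\theta^2}{(\sigma+|\theta|)^2},\qquad
|1-\widehat\Pi(\theta)|\le\frac{C\sigma}{\sigma+|\theta|},\qquad
c|\theta|\le|1-\rho e^{i\theta}|\le|\theta|+\frac1m, \tag{5.1}
$$
with constants independent of $M$. Write $d=d'+d''$, where $d'=\Pi d$.

For every square summable sequence $f$,
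$$
\sum_k\max_{I_k}f^2\le m^{-1}|f|^2+2|f|\,|(1-S)f| .
$$
Apply this to the parts of $d'$ with frequencies $|\theta|\le1/m$ (for $j=0$) and $2^{j-1}/m<|\theta|\le2^j/m$ (for $j\ge1$). By (5.1), the $j$-th part has norm at most $C_M(m2^{-j})^a|h|$. Since $a>1/2$, the triangle inequality gives
$$
\Big(\sum_k\max_{I_k}(d')^2\Big)^{1/2}\le C_M\sum_{j\ge0}(m2^{-j})^{a-1/2}|h|\le C_M\,b\,|h| .
$$
The causal operator $(1-S)(1-\Pi)$ has norm at most $C\sigma$. Therefore
$$
\sum_k\big(\operatorname{osc}_{I_k}d''\big)^2\le Cm\sigma^2|d|_I^2 .
$$
Combining the two bounds, we get
$$
|d|_I^2\le Cm\sum_k\Big(\min_{I_k}d^2+\max_{I_k}(d')^2+(\operatorname{osc}_{I_k}d'')^2\Big)\le C_M\,mb^2q(h)+CM^{-2}|d|_I^2 .
$$
Fix $M$ so that the last term can be absorbed. Then
$$
|d|_I^2\le Cmb^2q(h). \tag{5.2}
$$

Finally, write $Jh=J\Pi h+J^{1-a}(1-\Pi)d$. By (5.1), the kernel of $J\Pi$ has squared Euclidean norm at most $Cm$. The kernel of the causal operator $J^{1-a}(1-\Pi)$ has squared norm at most
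$$
C\int_{-\pi}^{\pi}\frac{|\theta|^{2a-2}+m^{2-2a}}{(1+m|\theta|)^2}\,d\theta\le Cm^{1-2a}=Cb^{-2},
$$
because $1/2<a<3/2$. Hence $(Jh)_t^2\le Cm|h|^2+Cb^{-2}|d|^2_I$ for $t\in I$, and (5.2) completes the proof. $\square$

**Proposition 5.2.** *There is a constant $C_2$ such that for $1\le r\le2$ and $t\in I$,*
$$
\mathbb E\Big[\exp\Big(\frac{(J\xi)_t^2}{C_2m}\Big)\ \Big|\ \xi\in r\mathcal B^z_\lambda\Big]\le2 .
$$

**Proof:** We split off one Gaussian variable per block and integrate it out. This turns the wall into a uniformly convex potential.

*Step 1: splitting the noise.* Let $\psi_k$ equal $\sin^2(\pi i/(|I_k|+1))$ at the $i$-th point of $I_k$, and zero outside $I_k$. Its first and second differences on $\mathbb Z$ are $O(m^{-1})$ and $O(m^{-2})$. Since $1-\rho\le1/m$, every sequence $f=\sum_kx_k\psi_k$ satisfies
$$
|f|\le Cm^{1/2}|x|,\qquad|J^{-2}f|\le Cm^{-3/2}|x| .
$$
Hölder's inequality for the Fourier transform gives $|J^{-a}f|\le Cm^{1/2-a}|x|=C|x|/b$. So for a small constant $\tau\le1$, the map into $\mathbb R^I$ defined by
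$$
Tx=\tau b\,J^{-a}\sum_kx_k\psi_k
$$
has norm at most $1/2$. We may therefore write $\xi=\xi'+T\zeta$. Here $\zeta$ is a standard Gaussian vector, and $\xi'$ is an independent centered Gaussian vector with covariance $1-TT^{\mathsf T}$.

The condition $\xi\in r\mathcal B^z_\lambda$ means that $u_k\le\zeta_k\le v_k$ for all $k$, where
$$
u_k=\max_{s\in I_k}\frac{-rb-(J^a\xi')_s}{\tau b\,\psi_k(s)},\qquad
v_k=\min_{s\in I_k}\frac{rb-(J^a\xi')_s}{\tau b\,\psi_k(s)} .
$$
Since $\max\psi_k\ge1/2$, we have $v_k-u_k\le8/\tau$. Put $G(u,v)=-\ln\mathbb P(u\le\zeta_1\le v)$. The conditional density of $\xi'$ is proportional to $e^{-\Phi}$, with the even function
$$
\Phi(\xi')=\tfrac12\langle\xi',(1-TT^{\mathsf T})^{-1}\xi'\rangle+\sum_kG(u_k,v_k)
$$
on the convex set where all $u_k<v_k$, and $\Phi=+\infty$ elsewhere.

*Step 2: convexity of $G$.* Differentiation shows that $G_u>0$, $G_v<0$ and $G_{uv}<0$. It also shows that $\mu=G_u+G_v$ is the mean of a standard normal variable conditioned to $[u,v]$. This mean satisfies
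$$
\mu_u>0,\qquad\mu_v>0,\qquad\mu_u+\mu_v=1-s^2(u,v),
$$
where $s^2(u,v)$ is the conditional variance. The variance is thus less than $1$. It is continuous, and it tends to zero when the interval shrinks or moves to infinity. So $1-s^2\ge c$ whenever $v-u\le8/\tau$. For such intervals,
$$
G_{uu}x^2+2G_{uv}xy+G_{vv}y^2=\mu_ux^2+\mu_vy^2-G_{uv}(x-y)^2\ge c\min(x^2,y^2). \tag{5.3}
$$

*Step 3: convexity of $\Phi$.* Along a line with direction $h$, the function $u_k$ is piecewise linear and convex, while $v_k$ is piecewise linear and concave. All their slopes have modulus at least $b^{-1}\min_{I_k}|J^ah|$. By the signs of $G_u$ and $G_v$, the derivative of $G(u_k,v_k)$ can only jump upwards at a break point.

By (5.3) and Proposition 5.1, the second distributional derivative of $\Phi$ along the line is therefore at least
$$
c\,q(h)\ge c'(Jh)_t^2/m .
$$
Thus (C) applies to $(J\xi')_t$ with $\sigma^2=Cm$.

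It remains to consider $(JT\zeta)_t$. Since $q(Tx)\le2|x|^2$, Proposition 5.1 gives $(JTx)_t^2\le Cm|x|^2$. The joint conditional density of $(\xi',\zeta)$ is $e^{-|\zeta|^2/2}$ times an even log-concave function. So (C) applies to $(JT\zeta)_t$ with $\sigma^2=Cm$ as well. The Cauchy–Schwarz inequality combines the two exponential bounds. $\square$

## 6. Proof of Theorem 1.1

### 6.1. Removing the damping

The next result is the central estimate of the paper. In comparison with (3.4), the factor $n/m$, which may be a power of $1/\varepsilon$, is replaced by $\ell^3$.

**Proposition 6.1.** *The interaction (4.1) satisfies $|\Delta_0-\Delta_0^z|\le C\ell^3\eta$.*

**Proof:** It suffices to prove that, for admissible $I$ and $0<\lambda\le\lambda_n$,
$$
|\partial_\lambda F_\lambda(I)-\partial_\lambda F^z_\lambda(I)|\le C\ell^2\eta\,n . \tag{6.1}
$$
Indeed, we then integrate over $(0,\lambda_n]$ for each of the four intervals in (4.1), and use Proposition 4.2 together with $1/N\le\eta$.

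We drop the index $\lambda$ and write $\mathbb E_{\mathcal B}$ for expectation given $\xi\in\mathcal B$. Since $\partial_\lambda J^{\alpha_t}=-\alpha_tJ^{\alpha_t}(J-1)$, we have
$$
\partial_\lambda K=-(a+\beta)K(J-1).
$$
Differentiating (4.2) and substituting $x=K\xi$ gives
$$
\partial_\lambda F_\lambda(I)=a\,\mathbb E_{\mathcal B}\langle\xi,(J-1)\xi\rangle+\mathbb E_{\mathcal B}\langle\xi,K^{-1}\beta K(J-1)\xi\rangle . \tag{6.2}
$$
In the frozen model the second term is absent and $\mathcal B$ is replaced by $\mathcal B^z$.

*The second term.* The matrix $J-1$ has the entries $\rho^{t-s}$ for $t>s$ and is zero otherwise. If we bisect $I$, the off-diagonal block has rank one and trace norm at most $|I|$. Repeating this inside the diagonal blocks shows that $J-1$ has trace norm at most $Cn\ell$. By (C), the conditional covariance of $\xi$ has norm at most one. Hence Proposition 3.3 bounds the second term in (6.2) by
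$$
C\frac nN\,n\ell=C\eta n .
$$

*The first term.* Put $y=J\xi$, so that $y_t=\rho y_{t-1}+\xi_t$. Squaring and summing gives
$$
2\langle\xi,(J-1)\xi\rangle=(1-\rho^2)\sum_{t\in I}y_t^2+\rho^2y_{\max I}^2-|\xi|^2 . \tag{6.3}
$$
By a change of variables and Proposition 3.3,
$$
\mathbb E_{\mathcal B}|\xi|^2=|I|-\frac d{dr}\ln\mathbb P(\xi\in r\mathcal B)\Big|_{r=1}=|I|+O(n/m).
$$
The same holds for $\mathcal B^z$, and $n/m\le\eta n$. The coefficients of the $y_t^2$ in (6.3) sum to at most $2\lambda|I|+1\le C\ell$. So (6.1) will follow from
$$
|\mathbb E_{\mathcal B}\,y_t^2-\mathbb E_{\mathcal B^z}\,y_t^2|\le C\ell\,\eta\,n,\qquad t\in I. \tag{6.4}
$$

To prove (6.4), let $\nu$ be the law of $\xi$ conditioned on the set $e^{C\eta}\mathcal B^z$ from Proposition 3.3. This set contains $\mathcal B$ and $\mathcal B^z$. Both have $\nu$-measure at least $e^{-\vartheta}$, where $\vartheta=C\eta n/m\ge1/N$.

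Put $f=y_t^2/(C_2m)$. By Proposition 5.2 and Jensen's inequality,
$$
0\le\mathbb E_\nu[f\mid E]\le\ln\big(2/\nu(E)\big)
$$
for every event $E$ of positive measure. Let $E$ be $\mathcal B$ or $\mathcal B^z$. If $\vartheta\ge1$, we immediately get $|\mathbb E_\nu f-\mathbb E_\nu[f\mid E]|\le2\vartheta$. If $\vartheta<1$, put $p=\nu(E^c)\le\vartheta$. Then
$$
\big|\mathbb E_\nu f-\mathbb E_\nu[f\mid E]\big|=p\,\big|\mathbb E_\nu[f\mid E^c]-\mathbb E_\nu[f\mid E]\big|\le p\ln(2/p)+2p\le C\ell\vartheta .
$$
Multiplying by $C_2m$ proves (6.4) in both cases. $\square$

### 6.2. Summation over the scales

Write $F(x,y)$ for $F_0((x,y]\cap\mathbb Z)$. Put
$$
\Psi(x,n)=F(x-n,x+n)-F(x-n,x),
$$
and let $\Psi^z(n)$ be the corresponding frozen quantity, which does not depend on $x$. We shall estimate
$$
\mathcal E(x,n)=\Psi(x,n)-\frac1n\sum_{x<z\le x+n}\Psi^z(n).
$$

Let $n_*$ be the largest power of two not exceeding $c_0N/\ell$. Split $(0,N]$ into $N/n_*=O(\ell)$ pieces of length $n_*$, and fix one of them, $(x_*,x_*+n_*]$. By (3.3), the numbers $m_z$ on this piece are mutually comparable. Let $n_0$ be the least power of two with $n_0\ge C_1\ell\,m_z$ for all $z$ in the piece. Then $n_0\le C\ell\,m_z<n_*$ for small $\varepsilon$. All pairs $(z,n)$ with $z$ in the piece and $n_0\le n\le n_*$ are admissible.

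For a dyadic subinterval $(x,x+n_0]$ of the piece, (3.4) gives
$$
|\mathcal E(x,n_0)|\le C\ell^2\,n_0/N . \tag{6.5}
$$

Now let $(x,x+2n]$ be a dyadic subinterval of the piece with $n\ge n_0$. Let $\Delta'$ be the interaction $\Delta_0$ for the three intervals with endpoints $x-2n,\,x,\,x+n,\,x+2n$. Let $\Delta''$ be the one for the endpoints $x-2n,\,x-n,\,x,\,x+n$. Directly from (4.1),
$$
\Psi(x,2n)=\Psi(x,n)+\Psi(x+n,n)+\Delta'+\Delta'' .
$$
The same identity holds for the data frozen at any $z\in(x,x+2n]$. We subtract it, average over $z$, and apply Proposition 6.1. This yields
$$
|\mathcal E(x,2n)-\mathcal E(x,n)-\mathcal E(x+n,n)|\le C\ell^4\,n/N . \tag{6.6}
$$
There are $O(\ell)$ dyadic scales, and the errors (6.6) at any one scale sum to at most $C\ell^4n_*/N$. Together with (6.5) this gives
$$
|\mathcal E(x_*,n_*)|\le C\ell^5n_*/N\le C\ell^4 .
$$

Let $I_*=(x_*/N,(x_*+n_*)/N]$. By Proposition 3.2 and (2.4),
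$$
\Psi(x_*,n_*)=\varphi_{I_*}(\varepsilon)+O(\ell^4),\qquad\Psi^z(n_*)=n_*w_z+O(\ell^4).
$$
Consequently,
$$
\varphi_{I_*}(\varepsilon)=\int_{I_*}w(t)\,dt+O(\ell^4).
$$
Summing over the $O(\ell)$ pieces with the help of (2.4), we obtain $\varphi(\varepsilon)=\Omega(\varepsilon)+O(\ell^5)$. The assertion for $B$ follows from Corollary 2.3. $\square$

## 7. Consequences and examples

In this section $g=1$.

**Proof of Corollary 1.2:** The integral $\Omega$ depends only on the distribution of $H$. This proves the first assertion.

For the second, let $\nu_i$ be the image of the measure $\kappa(H_i(t))\,dt$ under $t\mapsto1/H_i(t)-1$. These measures have compact support in $(0,\infty)$. The function
$$
f(\zeta)=\int e^{\zeta x}\,d(\nu_1-\nu_2)(x)
$$
is entire, of exponential type, and bounded for $\operatorname{Re}\zeta\le0$. By Theorem 1.1,
$$
f(\ell)=\varepsilon\big(\varphi_1(\varepsilon)-\varphi_2(\varepsilon)\big)+o(1).
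$$
If the upper limit in the corollary is finite, then $f$ is also bounded on the positive half-axis. The Phragmén–Lindelöf theorem, applied in the two right quadrants, shows that $f$ is bounded and hence constant. Letting $\zeta\to-\infty$ gives $f=0$, so $\nu_1=\nu_2$. Since $\kappa>0$, the distributions of $H_1$ and $H_2$ coincide. $\square$

Some of the model functions in [LL2] are singular at the origin. Such a singularity costs at most one more logarithm.

**Proposition 7.1.** *Suppose that $H$ is twice differentiable on $(0,1]$ and that*
$$
t\,|H'(t)|\ln(2/t)+t^2|H''(t)|\le C .
$$
*Then $\varphi(\varepsilon)=\Omega(\varepsilon)+O(\ell^6)$, for both $X$ and $B$.*

**Proof:** Let $j_*=\lceil\ell/(H_-\ln2)\rceil$ and $I_j=(2^{-j},2^{1-j}]$ for $1\le j\le j_*$. By Brownian scaling, $\varphi_{I_j}(\varepsilon)$ is the small deviation function on $[0,1]$ for the data
$$
H_j(u)=H(2^{-j}(1+u)),\qquad\varepsilon_j=2^{jH_j(0)}\varepsilon,\qquad g_j(u)=2^{j(H_j(u)-H_j(0))}.
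$$
The corresponding integral equals $\int_{I_j}w$. The functions $H_j,g_j$ satisfy the hypotheses of Theorem 1.1 uniformly in $j$. Thus
$$
\varphi_{I_j}(\varepsilon)=\int_{I_j}w(t)\,dt+O(\ell^5)
$$
if $\varepsilon_j\le1/2$. If $\varepsilon_j>1/2$, both $\varphi_{I_j}(\varepsilon)$ and the integral are bounded, by (2.1). They are also bounded for the interval $(0,2^{-j_*}]$, where the rescaled boundary is at least one. Summing with the help of (2.4) completes the proof. $\square$

**Example 1.** Let $H(t)=H_0+\theta t^\gamma$, with $H_0,\theta,\gamma>0$ and $H_0+\theta<1$. This is the first example of [LL2]. Proposition 7.1 applies, and Laplace's method gives the leading term
$$
-\ln\mathbb P\Big(\sup_{0\le t\le1}|B(t)|\le\varepsilon\Big)\sim\kappa(H_0)\,\Gamma\Big(1+\frac1\gamma\Big)\Big(\frac{H_0^2}{\theta\,|\ln\varepsilon|}\Big)^{1/\gamma}\varepsilon^{-1/H_0}.
$$
For $H(t)=1/2+\theta t$ the right hand side equals $\pi^2/(32\,\theta\,\varepsilon^2|\ln\varepsilon|)$.

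**Example 2.** Proposition 7.1 also covers functions that are smooth on $(0,1]$ and equal to $H_0+\theta|\ln t|^{-\gamma}$ or $H_0+\exp(-\theta t^{-\gamma})$ near zero, for every $\gamma>0$. These are the profiles of the second and third examples of [LL2].

**Example 3.** Let $H(t)=H_0+\theta\operatorname{dist}(t,E)^\gamma$, where $E\subset[0,1]$ is any non-empty closed set and the parameters are as in Example 1. Theorem 1.3 gives $\varphi\sim\Omega$, with a relative error bounded by a positive power of $\varepsilon$. No assumption on the geometry of $E$ is needed.

**Final remarks:** The following questions are not settled here.

1. We do not claim that the exponent $5$ is optimal. For smooth $H$ it seems plausible that $\varphi(\varepsilon)-\Omega(\varepsilon)=c\,|\ln\varepsilon|+c'+o(1)$ with real constants $c,c'$.
2. Our proof uses the causality of $R^{\alpha(\cdot)}$. For non-constant $H$ the harmonizable multifractional Brownian motion has a different law [ST], and it is not covered.
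3. It would be interesting to obtain a remainder of the same quality for the $L_q$-norms, $1\le q<\infty$.
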